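# A direct Galerkin proof of strong well-posedness for the two-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis and singular potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Wu proved that the two-dimensional Navier–Stokes–Cahn–Hilliard system with chemotaxis, Oono's term, variable viscosity and a singular potential has a unique global strong solution. We give a short proof that uses only textbook tools. We show that the ordinary Galerkin approximations of the unmodified singular system stay uniformly away from the pure states once their dimension is large. The proof needs no regularization, no fixed point argument and no theory of weak solutions. It gives strict separation at the same time, and it works under weaker hypotheses.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^2$ be a bounded smooth domain and let $T>0$. We consider

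$$
\begin{aligned}
&v_t+v\cdot\nabla v-\operatorname{div}(2\eta(\varphi)Dv)+\nabla p=(\mu+\chi\sigma)\nabla\varphi,\qquad \operatorname{div}v=0,\\
&\varphi_t+v\cdot\nabla\varphi=\Delta\mu-\alpha(\varphi-c_0),\qquad \mu=F'(\varphi)-B\Delta\varphi-\chi\sigma,\\
&\sigma_t+v\cdot\nabla\sigma=\Delta(\sigma-\chi\varphi)-\gamma h(\varphi)\sigma+S
\end{aligned}\tag{1}
$$

in $\Omega\times(0,T)$, where $Dv$ is the symmetric gradient. The boundary conditions are $v=0$ and $\partial_n\varphi=\partial_n\mu=\partial_n\sigma=0$. The initial condition is $(v,\varphi,\sigma)(0)=(v_0,\varphi_0,\sigma_0)$. In the notation of He and Wu [9], $F=A\Psi$ and $\gamma=\mathcal C$.

We write $\|\cdot\|_q$ for the $L^q(\Omega)$ norm, $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$, and $\bar g$ for the mean of $g$. Let $H^2_N=\{g\in H^2:\partial_ng=0\}$. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields. We abbreviate $L^q(0,T;X)$, $H^1(0,T;X)$ and $C([0,T];X)$ to $L^q_tX$, $H^1_tX$ and $C_tX$.

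Our hypotheses are the following.

* **(A1)** $B>0$, $\alpha\ge0$, $|c_0|<1$ and $\chi,\gamma\in\mathbb R$. Also $\eta,h\in C^1[-1,1]$, $\eta\ge\eta_*>0$ and $S\in L^2_tL^2$.
* **(A2)** $F\in C[-1,1]\cap C^3(-1,1)$, and $F''\ge-\vartheta$ for some $\vartheta\ge0$.
* **(A3)** $\pm F'(\pm(1-s))/\sqrt{|\ln s|}\to+\infty$ as $s\downarrow0$.

A *strong solution* satisfies (1) almost everywhere, takes the initial values, has $|\varphi|<1$ almost everywhere and $\bar p=0$, and has the regularity

$$
\begin{aligned}
&v\in L^\infty_tV\cap L^2_tH^2\cap H^1_tH,\qquad \sigma\in L^\infty_tH^1\cap L^2_tH^2_N\cap H^1_tL^2,\\
&\varphi\in L^2_tH^2_N\cap H^1_tH^1,\qquad \mu\in L^\infty_tH^1\cap L^2_tH^2_N,\qquad p\in L^2_tH^1 .
\end{aligned}
$$

**Theorem 1.** *Assume (A1)–(A3). Let $v_0\in V$, $\sigma_0\in H^1$ and $\varphi_0\in H^2_N$, with $|\varphi_0|<1$ almost everywhere and*

$$\mu_0:=F'(\varphi_0)-B\Delta\varphi_0-\chi\sigma_0\in H^1 .$$

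*Then there is exactly one strong solution on $[0,T]$. It also satisfies*

$$
v\in C_tV,\quad \sigma\in C_tH^1,\quad \varphi\in C_tH^3\cap L^2_tH^4,\quad \mu\in C_tH^1\cap L^2_tH^3\cap H^1_t(H^1)' .
$$

*Moreover, $|\varphi|\le1-\delta_T$ on $\overline\Omega\times[0,T]$. The constant $\delta_T>0$ depends only on $\Omega$, $T$, the coefficients (including $F,\eta,h$), and a bound*

$$M\ge\|v_0\|_{H^1}+\|\mu_0\|_{H^1}+\|\sigma_0\|_{H^1}+\|S\|_{L^2_tL^2}.$$

This contains the main theorem of He and Wu [9, Theorem 2.1], as well as their finite-time separation result [9, Theorem 2.2(1)]. Indeed, their hypotheses include (A1) and (A2). Their condition $\mu_0\in H^1$ entails $|\varphi_0|<1$ almost everywhere, because $\Psi'$ is infinite at $\pm1$.

To check (A3), recall that they write $\Psi=\Psi_0-\theta_0r^2/2$ and assume $\Psi_0'(\pm1)=\pm\infty$ and $\Psi_0''\le Ce^{C|\Psi_0'|}$. Near $r=1$ this says $(e^{-C\Psi_0'})'\ge-C^2$. Integrating over $(1-s,1)$ gives $e^{-C\Psi_0'(1-s)}\le C^2s$. Thus $\Psi_0'(1-s)$ grows at least like a multiple of $|\ln s|$. The endpoint $-1$ is symmetric.

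### 1.2 Previous proofs

Lam and Wu [11] derived the model and treated regular potentials. For singular potentials, He [8] proved existence of weak solutions, and their uniqueness in two dimensions. The proof of He and Wu [9] extends work of Abels [1] and of Giorgini, Miranville and Temam [6] on the system without $\sigma$ and $\alpha$. It has five parts:

1. A semi-Galerkin scheme, solved by combining an existence theory for the singular convective $(\varphi,\sigma)$ system with a fixed point argument.
2. The estimates for weak solutions from [8].
3. A coupled higher-order estimate for $\nabla v$, $v_t$, $\nabla\mu$ and $\nabla\sigma$.
4. Separation, obtained from exponential integrability, $L^q$ bounds for $\Psi_0''(\varphi)$ and a $W^{1,q}$ bound for $\Psi_0'(\varphi)$.
5. The uniqueness theorem for weak solutions from [8].

I know of no later proof of this theorem, but two ingredients have since been improved for related systems.

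First, Abels, Garcke and Giorgini [2, Theorem 2.4] estimate $\nabla\mu$ using only $v\in L^2_tV$. They justify the estimate through the viscous Cahn–Hilliard equation, with smoothed velocity and data. He and Wu [10] adapt this estimate to chemotaxis. The recent two-dimensional theory of Grasselli, Ouyang and Wu [7] also proceeds through weak solutions and viscous regularization.

Second, Gal and Poiatti [5], following Gal, Giorgini and Grasselli [4], prove separation by De Giorgi iteration when $|F'(\pm(1-s))|\ge c|\ln s|^a$ for some $a>1/2$.

For the uncoupled Cahn–Hilliard equation with logarithmic potential, Li [12] avoids regularization through the substitution $\varphi=\tanh g$. Li and Tang [13] prove separation for a time-discrete scheme.

### 1.3 What is new

We apply the ordinary Galerkin method to (1) with the singular $F$ itself. The obstacle is that the two key estimates use nonlinear functions of $\varphi$, which leave the Galerkin space. While $|\varphi|\le1-\delta$, however, the resulting errors carry the factor

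$$\lambda_{m+1}^{-1/2}\max_{|r|\le1-\delta}\big(|F''(r)|+|F'''(r)|\big),$$

where $\lambda_{m+1}$ is the first omitted Neumann eigenvalue. For large $m$ the errors can therefore be absorbed, and the estimates give a separation constant **independent of $\delta$**. If $\delta$ is smaller than that constant, the level $1-\delta$ is never reached.

This observation replaces part 1 above, and the regularizations in [2, 7], by the continuation of an ordinary differential equation. The other parts also become shorter.

* The estimates are four successive linear Gronwall inequalities, for the energy, $\sigma$, $\mu$ and $v$. They use no dual norms and no $L^4_tH^2$ estimate. A compactness remark replaces the pressure interpolation inequality used in [6, 9].
* Separation follows by evaluating one $L^q$ bound on one small ball. There is no iteration and no estimate of $F''(\varphi)$. Condition (A3) is weaker than the growth conditions quoted above from [9] and [5], and the monotonicity of $\Psi_0''$ assumed in [9] is not needed.
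* Uniqueness is one $L^2$ estimate.

Several ideas are borrowed, and each is proved here. The $L^q$ test in Lemma 2 is classical (see [1, 6]), and its $\sqrt q$ growth is exploited in [4, 5]. Combining continuity with an integral bound to exclude a singular value is familiar from thin-film equations [3]. The pointwise inequality behind (7) is standard (see [15]). The integration by parts in (15) comes from [2], and the one in (16) from [6].

## 2. Standard tools

We use the Poincaré, Sobolev–Rellich and Gronwall theorems, the Helmholtz decomposition, and the identity $2\|Dv\|^2=\|\nabla v\|^2$ on $V$. We also use the following facts, none of which concerns a nonlinear equation.

**(T1) Inequalities in two dimensions** [17, 18]. For $g\in H^1$ and $2\le q<\infty$,

$$\|g\|_4^2\le C\|g\|\|g\|_{H^1},\qquad \|g\|_q\le C\sqrt q\,\|g\|_{H^1},$$

with $C$ independent of $q$. These are the inequalities of Ladyzhenskaya and Trudinger. The embeddings $H^1\subset L^4$, $H^2\subset C(\overline\Omega)$ and $W^{2,4}\subset C^1(\overline\Omega)$ are compact.

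**(T2) Neumann regularity** [19]. If $g\in H^2_N$ and $\Delta g\in W^{k,q}$, where $k\ge0$ is an integer and $2\le q<\infty$, then

$$\|g-\bar g\|_{W^{k+2,q}}\le C_{k,q}\|\Delta g\|_{W^{k,q}}.$$

**(T3) Stokes regularity** [17]. Let $\Lambda$ be the Stokes operator. For $v\in V\cap H^2$ we have $\Lambda v=-\Delta v+\nabla\pi\in H$, where $\bar\pi=0$ and $\|v\|_{H^2}+\|\pi\|_{H^1}\le C\|\Lambda v\|$.

**(T4) Compactness and continuity in time** [16, 14]. Let $X\subset Y\subset Z$ be Banach spaces, with the first embedding compact. Then bounded subsets of $L^\infty_tX\cap H^1_tZ$ are precompact in $C_tY$. If $L$ is a positive definite self-adjoint operator and $a>b$, then

$$L^2_tD(L^a)\cap H^1_tD(L^b)\subset C_tD(L^{(a+b)/2}).$$

Here negative powers denote dual spaces.

**(T5) Ehrling's lemma.** Let $X$ be a Hilbert space. Let $K:X\to Y$ be a compact linear map, and $J:X\to Z$ a bounded injective linear map. Then for every $\nu>0$,

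$$\|Kx\|_Y\le\nu\|x\|_X+C_\nu\|Jx\|_Z .$$

Otherwise there would be unit vectors with $\|Kx_n\|_Y>\nu+n\|Jx_n\|_Z$. Then $Jx_n\to0$, so $x_n\rightharpoonup0$ and $Kx_n\to0$, a contradiction.

## 3. An elliptic lemma

**Lemma 2.** *Let $u\in H^2_N$ with $|u|<1$ almost everywhere, and suppose that $f:=-B\Delta u+F'(u)\in H^1$. Then*

$$\|u\|_{W^{2,4}}+\|F'(u)\|_4\le C(1+\|f\|_{H^1}).\tag{2}$$

*For every $R>0$ there is $d(R)\in(0,1)$ such that $\|f\|_{H^1}\le R$ implies $\|u\|_\infty\le1-d(R)$. The constant $C$ and the function $d$ depend only on $\Omega$, $B$ and $F$.*

*Proof.* The function $\beta(r)=F'(r)-F'(0)+\vartheta r$ is nondecreasing and vanishes at $0$. We have

$$-B\Delta u+\beta(u)=g:=f-F'(0)+\vartheta u .$$

The truncation $\beta_k=\max(-k,\min(\beta,k))$ is nondecreasing. It is constant near $\pm1$, hence Lipschitz. Test the equation with $|\beta_k(u)|^{q-2}\beta_k(u)$, where $q\ge2$. The Laplacian contributes a nonnegative term, so Hölder's inequality gives $\|\beta_k(u)\|_q\le\|g\|_q$. Letting $k\to\infty$ and using (T1), we obtain

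$$\|F'(u)\|_q\le C\sqrt q\,(1+\|f\|_{H^1}),\tag{3}$$

with $C$ independent of $q$. The case $q=4$ and (T2) give (2).

Now let $\|f\|_{H^1}\le R$. By (2), $u$ is Lipschitz on $\overline\Omega$ with a constant $\ell=\ell(R)\ge1$. Suppose that $u(x_0)>1-s/2$ at some $x_0\in\overline\Omega$. On $\Omega\cap\{|x-x_0|<s/(2\ell)\}$ we then have $u\ge1-s$, and hence $F'(u)\ge F'(1-s)-\vartheta$.

Since $\Omega$ is smooth, this set has measure at least $c(s/\ell)^2\ge s^3$ when $s$ is small in terms of $R$ and $\Omega$. Take $q=|\ln s|$ in (3). Because $s^{3/q}=e^{-3}$, we get

$$e^{-3}\big(F'(1-s)-\vartheta\big)\le C(1+R)\sqrt{|\ln s|}.$$

By (A3), this is false for a sufficiently small $s=s(R)$. For that $s$ we therefore have $u\le1-s/2$. The lower bound is symmetric. ∎

## 4. The Galerkin approximations

In this section and the next, constants depend only on $\Omega$, $T$, the coefficients and $M$. They never depend on the parameters $m$, $\delta$ and $\tau$ introduced below.

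### 4.1 The scheme

Let $0=\lambda_1<\lambda_2\le\cdots$ be the Neumann eigenvalues of $-\Delta$. Let $P=P_m$ be the $L^2$ projection onto the first $m$ eigenfunctions, and put $Q=I-P$. The projection $P$ preserves means, commutes with $\Delta$ on $H^2_N$, and is a contraction on $H^1$. It tends strongly to the identity on $L^2$, $H^1$ and $H^2_N$. When $\lambda_{m+1}\ge1$, eigenfunction expansion gives

$$
\|Qg\|\le\lambda_{m+1}^{-1/2}\|\nabla g\|\quad(g\in H^1),\qquad
\|Qg\|_{H^1}\le2\lambda_{m+1}^{-1/2}\|\Delta g\|\quad(g\in H^2_N).\tag{4}
$$

Let $\Pi=\Pi_m$ be the $L^2$ projection onto the first $m$ eigenfunctions of $\Lambda$. We seek $v$ in the range of $\Pi$, and $\varphi,\sigma$ in the range of $P$, such that

$$
\begin{aligned}
v_t&=\Pi\big[\operatorname{div}(2\eta(\varphi)Dv)-v\cdot\nabla v+(\mu+\chi\sigma)\nabla\varphi\big],\\
\varphi_t&=\Delta\mu-P(v\cdot\nabla\varphi)-\alpha(\varphi-c_0),\qquad \mu:=PF'(\varphi)-B\Delta\varphi-\chi\sigma,\\
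\sigma_t&=\Delta(\sigma-\chi\varphi)+P\big[S-v\cdot\nabla\sigma-\gamma h(\varphi)\sigma\big].
\end{aligned}\tag{5}
$$

The initial value is $(\Pi v_0,P\varphi_0,P\sigma_0)$.

Apply Lemma 2 to $\varphi_0$, with $f=\mu_0+\chi\sigma_0$. It gives $\|\varphi_0\|_{H^2}\le C$, and a constant $\kappa>0$ such that $\|\varphi_0\|_\infty\le1-3\kappa$ and $|c_0|\le1-3\kappa$. Now $P\varphi_0\to\varphi_0$ in $H^2$, and hence uniformly. Therefore

$$\mu(0)=P\mu_0+P\big(F'(P\varphi_0)-F'(\varphi_0)\big)\to\mu_0\quad\text{in }H^1.$$

From now on, $m$ is so large that

$$\lambda_{m+1}\ge1,\qquad\|\varphi(0)\|_\infty\le1-2\kappa,\qquad\|\mu(0)\|_{H^1}\le M+1 .$$

The $H^1$ norms of $v(0)$, $\varphi(0)$ and $\sigma(0)$ are also at most $C$.

System (5) is an ordinary differential equation on the open set $\{\|\varphi\|_\infty<1\}$ of a finite-dimensional space. Its right-hand side is a locally Lipschitz function of the state plus the square-integrable forcing $PS$. It therefore has a unique local solution, of class $H^1$ in time. This solution continues as long as it stays in a compact subset of that open set.

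### 4.2 The estimates

**Proposition 3.** *There are positive constants $\varepsilon_0$, $\delta_T$ and $C$, independent of $m$, $\delta$ and $\tau$, with the following property. Let $\delta\in(0,1)$ and $\tau\in(0,T]$. Suppose that the solution of (5) exists and satisfies $|\varphi|\le1-\delta$ on $[0,\tau]$, and that*

$$\varepsilon:=\lambda_{m+1}^{-1/2}\max_{|r|\le1-\delta}\big(|F''(r)|+|F'''(r)|\big)\le\varepsilon_0 .$$

*Then $|\varphi|\le1-\delta_T$ on $[0,\tau]$, and*

$$
\begin{aligned}
&\sup_{[0,\tau]}\big(\|v\|_{H^1}+\|\varphi\|_{W^{2,4}}+\|\mu\|_{H^1}+\|\sigma\|_{H^1}\big)\le C,\\
&\int_0^\tau\big(\|v\|_{H^2}^2+\|v_t\|^2+\|\varphi_t\|_{H^1}^2+\|\mu\|_{H^3}^2+\|\sigma\|_{H^2}^2+\|\sigma_t\|^2\big)\,dt\le C .
\end{aligned}\tag{6}
$$

*Proof.* Put $w=\mu+\chi\sigma=PF'(\varphi)-B\Delta\varphi$ and $N=\sigma-\chi\varphi$.

**Step 1: means and energy.** Since $\bar\varphi'=-\alpha(\bar\varphi-c_0)$, the mean $\bar\varphi$ stays between $\bar\varphi_0$ and $c_0$. In particular $|\bar\varphi|\le1-2\kappa$.

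For $|c|\le1-2\kappa$ and $|r|<1$ we have

$$F'(r)(r-c)\ge\kappa|F'(r)|-C .$$

Indeed, near $\pm1$ both factors on the left have the sign of $r$, and $|r-c|\ge\kappa$. Elsewhere $F'$ is bounded. Since $\int w=\int F'(\varphi)$, it follows that

$$(w,\varphi-c)=B\|\nabla\varphi\|^2+(F'(\varphi),\varphi-c)\ge B\|\nabla\varphi\|^2+\kappa|\Omega||\bar w|-C.\tag{7}$$

Take $c=\bar\varphi$ and note that $(w,\varphi-\bar\varphi)=(w-\bar w,\varphi)\le C\|\nabla w\|$. This gives

$$\|\nabla\varphi\|^2+\|w\|_{H^1}\le C(1+\|\nabla w\|).\tag{8}$$

Taking $c=c_0$ instead gives

$$(\mu,\varphi-c_0)\ge-C(1+\|\sigma\|).\tag{9}$$

Define

$$
\begin{aligned}
E&=\tfrac12\|v\|^2+\tfrac B2\|\nabla\varphi\|^2+\int_\Omega F(\varphi)+\tfrac12\|\sigma\|^2-\chi(\sigma,\varphi)+C_0,\\
\mathcal D&=\eta_*\|\nabla v\|^2+\|\nabla\mu\|^2+\|\nabla N\|^2 .
\end{aligned}
$$

Since $|\varphi|\le1$, we can fix $C_0$ so that $E\ge1+\frac12\|v\|^2+\frac B2\|\nabla\varphi\|^2+\frac14\|\sigma\|^2$.

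We have $E'=(v,v_t)+(\mu,\varphi_t)+(N,\sigma_t)$. When we substitute (5), the transport terms cancel the capillary force, because $(N,v\cdot\nabla\sigma)=\chi(\sigma,v\cdot\nabla\varphi)$. Hence

$$E'+\mathcal D\le-\alpha(\mu,\varphi-c_0)+(S-\gamma h(\varphi)\sigma,N).\tag{10}$$

By (9), the right-hand side is at most $C(E+\|S\|^2)$. Gronwall's lemma and (T1) yield

$$
\sup_{[0,\tau]}\big(\|v\|+\|\varphi\|_{H^1}+\|\sigma\|\big)+\int_0^\tau\big(\|\nabla v\|^2+\|v\|_4^4+\|\nabla\mu\|^2+\|\nabla\sigma\|^2\big)\,dt\le C.\tag{11}
$$

**Step 2: the elliptic estimate survives the projection.** At each time, Lemma 2 applies to $\varphi$ with

$$f=-B\Delta\varphi+F'(\varphi)=w+QF'(\varphi).$$

We have $F'(\varphi)\in H^2_N$ and $\Delta F'(\varphi)=F''(\varphi)\Delta\varphi+F'''(\varphi)|\nabla\varphi|^2$. Using (4), then (T1) with (11), and then (2), we find

$$\|QF'(\varphi)\|_{H^1}\le2\varepsilon\big(\|\Delta\varphi\|+\|\nabla\varphi\|_4^2\big)\le C\varepsilon\|\varphi\|_{H^2}\le C_1\varepsilon(1+\|f\|_{H^1}).$$

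Fix $\varepsilon_0=\min\{1,1/(2C_1)\}$. Then $\|f\|_{H^1}\le2\|w\|_{H^1}+1$. By (2), (8) and (11),

$$\|f\|_{H^1}+\|\mu\|_{H^1}+\|\varphi\|_{W^{2,4}}+\|F'(\varphi)\|_4\le C(1+\|\nabla\mu\|+\|\nabla\sigma\|).\tag{12}$$

In particular, $\int_0^\tau\|\Delta\varphi\|^2\,dt\le C$.

**Step 3: the nutrient.** By (T1) and (T2),

$$\|v\cdot\nabla\sigma\|\le C\|v\|_4\|\nabla\sigma\|^{1/2}\|\Delta\sigma\|^{1/2}.$$

Test the equation for $\sigma$ with $-\Delta\sigma$ and use Young's inequality:

$$\frac d{dt}\|\nabla\sigma\|^2+\|\Delta\sigma\|^2\le C\|v\|_4^4\|\nabla\sigma\|^2+C\big(1+\|\Delta\varphi\|^2+\|S\|^2\big).$$

Gronwall's lemma bounds $\sup\|\nabla\sigma\|$ and $\int\|\Delta\sigma\|^2$. Then $\|v\cdot\nabla\sigma\|^2\le C\|v\|_4^2\|\Delta\sigma\|$ has bounded integral, so the equation bounds $\sigma_t$. Thus

$$\sup_{[0,\tau]}\|\sigma\|_{H^1}+\int_0^\tau\big(\|\sigma\|_{H^2}^2+\|\sigma_t\|^2\big)\,dt\le C.\tag{13}$$

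**Step 4: the chemical potential and separation.** By (9) and (11), we can fix $C_2$ so that

$$Y:=\tfrac12\|\nabla\mu\|^2+\alpha(\mu,\varphi-c_0)+C_2\ \ge\ 1+\tfrac12\|\nabla\mu\|^2 .$$

By (13), every term in (12) is at most $CY^{1/2}$. Put $b=v\cdot\nabla\varphi$. Hölder's inequality and the embeddings in (T1) give

$$\|b\|_{H^1}+\|F'(\varphi)v\|\le C\|\nabla v\|\big(\|\varphi\|_{W^{2,4}}+\|F'(\varphi)\|_4\big)\le C\|\nabla v\|\,Y^{1/2}.\tag{14}$$

The equation for $\varphi$ gives $Y'=-(\varphi_t+Pb,\mu_t)+\alpha(\mu,\varphi_t)$. Substituting $\mu_t=P(F''(\varphi)\varphi_t)-B\Delta\varphi_t-\chi\sigma_t$ and using $F''\ge-\vartheta$, we obtain

$$
Y'+B\|\nabla\varphi_t\|^2\le\vartheta\|\varphi_t\|^2-B(\nabla b,\nabla\varphi_t)-(Pb,F''(\varphi)\varphi_t)+\chi(\varphi_t+b,\sigma_t)+\alpha(\mu,\varphi_t).
$$

Only the third term on the right is singular. Write $Pb=b-Qb$ and note that $bF''(\varphi)=\operatorname{div}(F'(\varphi)v)$. Integration by parts and (4) give

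$$
\begin{aligned}
-(Pb,F''(\varphi)\varphi_t)&=(F'(\varphi)v,\nabla\varphi_t)+(Qb,F''(\varphi)\varphi_t)\\
&\le\|F'(\varphi)v\|\|\nabla\varphi_t\|+\varepsilon\|\nabla b\|\|\varphi_t\| .
\end{aligned}\tag{15}
$$

Let $U=(1+\|\nabla v\|^2)Y+\|\sigma_t\|^2$. Since $\varepsilon\le1$, (14) and (15) show that

$$Y'+B\|\nabla\varphi_t\|^2\le C\big(U^{1/2}\|\nabla\varphi_t\|+U+\|\varphi_t\|^2\big).$$

Testing the equation for $\varphi$ with $\varphi_t$ gives

$$\|\varphi_t\|^2\le2\|\nabla\mu\|\|\nabla\varphi_t\|+\|b+\alpha(\varphi-c_0)\|^2\le C\big(U^{1/2}\|\nabla\varphi_t\|+U\big).$$

Combining the last two inequalities with Young's inequality, we get

$$Y'+\tfrac B2\|\varphi_t\|_{H^1}^2\le C(1+\|\nabla v\|^2)Y+C\|\sigma_t\|^2 .$$

We have $Y(0)\le C$. By (11), (13) and Gronwall's lemma, $\sup Y+\int_0^\tau\|\varphi_t\|_{H^1}^2\,dt\le C$.

Every term in (12) is now bounded. In particular $\|f\|_{H^1}\le R$, with $R$ independent of $m$, $\delta$ and $\tau$. Lemma 2 gives

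$$|\varphi|\le1-\delta_T,\qquad\text{where }\delta_T:=d(R).$$

Also, $\Delta\mu=\varphi_t+Pb+\alpha(\varphi-c_0)$ is bounded in $L^2(0,\tau;H^1)$. By (T2), $\mu$ is bounded in $L^2(0,\tau;H^3)$.

**Step 5: the velocity.** Write $\eta$ for $\eta(\varphi)$. By Step 4, $\|\nabla\eta\|_\infty+\|w\nabla\varphi\|\le C$. With $\pi$ as in (T3),

$$-\operatorname{div}(2\eta Dv)=\eta\Lambda v-\nabla(\eta\pi)+\pi\nabla\eta-2(Dv)\nabla\eta .$$

Since $\Lambda v$ is orthogonal to gradients,

$$-(\operatorname{div}(2\eta Dv),\Lambda v)\ge\eta_*\|\Lambda v\|^2-C(\|\pi\|+\|\nabla v\|)\|\Lambda v\|.\tag{16}$$

The linear map $v\mapsto\pi$ is bounded from $V\cap H^2$ into $H^1$, hence compact into $L^2$. So (T5) gives $\|\pi\|\le\nu\|\Lambda v\|+C_\nu\|v\|$ for every $\nu>0$. As in Step 3,

$$\|v\cdot\nabla v\|\le C\|v\|_4\|\nabla v\|^{1/2}\|\Lambda v\|^{1/2}.$$

Test the equation for $v$ with $\Lambda v$, take $\nu$ small, and use Young's inequality:

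$$\frac d{dt}\|\nabla v\|^2+\eta_*\|\Lambda v\|^2\le C(1+\|v\|_4^4)(1+\|\nabla v\|^2).$$

By (11) and Gronwall's lemma, $\sup\|\nabla v\|$ and $\int\|v\|_{H^2}^2$ are bounded. The equation then gives $\|v_t\|\le C(1+\|v\|_{H^2})$. This completes (6). ∎

## 5. Existence and regularity

**The Galerkin solutions are global.** Fix $\delta=\min\{\kappa,\delta_T/2\}$. This choice is legitimate because $\delta_T$ does not depend on $\delta$. Since $\lambda_{m+1}\to\infty$, we have $\varepsilon\le\varepsilon_0$ for all large $m$.

For such $m$, let $\tau^*$ be the supremum of those $\tau\le T$ for which the solution exists and satisfies $|\varphi|\le1-\delta$ on $[0,\tau]$. We have $\tau^*>0$, because $\|\varphi(0)\|_\infty\le1-2\delta$. By Proposition 3, the solution is bounded on $[0,\tau^*)$ and satisfies $|\varphi|\le1-2\delta$ there. It therefore extends to $\tau^*$. If $\tau^*<T$, it would continue beyond $\tau^*$ with $|\varphi|<1-\delta$, which is impossible.

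Thus, for all large $m$, the solutions $(v_m,\varphi_m,\mu_m,\sigma_m)$ exist on $[0,T]$ and satisfy (6) and $|\varphi_m|\le1-\delta_T$.

**Passage to the limit.** A subsequence converges weakly, or weakly-$*$, in the spaces appearing in (6). By (T4) we may also assume that

$$v_m\to v\ \text{ and }\ \sigma_m\to\sigma\ \text{ in }C_tL^4,\qquad\varphi_m\to\varphi\ \text{ in }C_tC^1(\overline\Omega).$$

The limit satisfies (6), the initial and boundary conditions, and $|\varphi|\le1-\delta_T$.

The functions $F'(\varphi_m)$, $h(\varphi_m)$, $\eta(\varphi_m)$, $\nabla\eta(\varphi_m)$ and $\nabla\varphi_m$ converge uniformly. The gradients $\nabla v_m$ and $\nabla\sigma_m$ converge weakly in $L^2_tL^4$. Hence every nonlinear term in (5) converges weakly in $L^2_tL^2$ to the corresponding term for the limit. The self-adjoint projections $P_m$ and $\Pi_m$ converge strongly to the identity and to the projection onto $H$, respectively.

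It follows that the equations for $\varphi$, $\mu$ and $\sigma$ in (1) hold almost everywhere. It also follows that the field

$$\operatorname{div}(2\eta(\varphi)Dv)-v\cdot\nabla v+(\mu+\chi\sigma)\nabla\varphi-v_t\ \in L^2_tL^2$$

is orthogonal to $H$ for almost every $t$. By the Helmholtz decomposition it equals $\nabla p$, with $p\in L^2_tH^1$ and $\bar p=0$. We have constructed a strong solution.

**Regularity.** Since $F\in C^3[-1+\delta_T,1-\delta_T]$, we have

$$F'(\varphi)\in C_tH^1\cap L^\infty_tH^2\cap H^1_tL^2 .$$

Since $\varphi\in H^1_tH^1$, the formula for $\mu$ gives $\mu\in H^1_t(H^1)'$.

Now apply (T4). With $L=\Lambda$ and $(a,b)=(1,0)$, it gives $v\in C_tV$. With $L=I-\Delta$ on $H^2_N$, the choice $(1,0)$ gives $\sigma\in C_tH^1$, and the choice $(\frac32,-\frac12)$ gives $\mu\in C_tH^1$. Finally,

$$B\Delta\varphi=F'(\varphi)-\mu-\chi\sigma\in C_tH^1\cap L^2_tH^2,$$

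so (T2) gives $\varphi\in C_tH^3\cap L^2_tH^4$.

## 6. Uniqueness

Consider two strong solutions, indexed by $i=1,2$. Constants may now depend on their norms. Since $\mu_i+\chi\sigma_i\in L^\infty_tH^1$, Lemma 2 shows that each $\varphi_i$ is uniformly separated from $\pm1$ and that $\nabla\varphi_i$ is bounded. In particular, $|F'(\varphi_1)-F'(\varphi_2)|\le C|\varphi_1-\varphi_2|$. We write the capillary force as

$$(\mu_i+\chi\sigma_i)\nabla\varphi_i=\nabla\big(F(\varphi_i)+\tfrac B2|\nabla\varphi_i|^2\big)-B\operatorname{div}(\nabla\varphi_i\otimes\nabla\varphi_i).$$

Let $v=v_1-v_2$, $\varphi=\varphi_1-\varphi_2$ and $\sigma=\sigma_1-\sigma_2$, and put

$$
\begin{aligned}
Z&=\|v\|^2+\|\varphi\|^2+\|\sigma\|^2,\\
G&=\eta_*\|\nabla v\|^2+B\|\Delta\varphi\|^2+\|\nabla\sigma\|^2,\\
\rho&=\|v\|_4+\|\varphi\|_\infty+\|\nabla\varphi\|+\|\sigma\|_4 .
\end{aligned}
$$

Test the differences of the equations with $v$, $\varphi$ and $\sigma$, and add:

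$$
\begin{aligned}
\tfrac12Z'+G\le{}&-(v\cdot\nabla v_2,v)-(v\cdot\nabla\varphi_2,\varphi)-(v\cdot\nabla\sigma_2,\sigma)\\
&-\gamma\big(h(\varphi_1)\sigma+(h(\varphi_1)-h(\varphi_2))\sigma_2,\sigma\big)\\
&-2\big((\eta(\varphi_1)-\eta(\varphi_2))Dv_2,Dv\big)+B(\nabla\varphi_1\otimes\nabla\varphi+\nabla\varphi\otimes\nabla\varphi_2,\nabla v)\\
&+\big(F'(\varphi_1)-F'(\varphi_2)-2\chi\sigma,\Delta\varphi\big).
\end{aligned}
$$

The norms $\|v_2\|_{H^1}$, $\|\sigma_2\|_{H^1}$ and $\|\nabla\varphi_i\|_\infty$ are bounded in time. By Hölder's inequality, the first two lines on the right are at most $C\rho^2$, and the last two are at most $C\rho\,G^{1/2}$.

By (T2), $(G+Z)^{1/2}$ is an equivalent norm on $V\times H^2_N\times H^1$. This space embeds compactly into $L^4\times(L^\infty\cap H^1)\times L^4$. So (T5) gives $\rho^2\le\nu G+C_\nu Z$ for every $\nu>0$. Taking $\nu$ small, we conclude that

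$$Z'+G\le CZ .$$

Since $Z(0)=0$, we have $Z\equiv0$. The equations then determine $\mu$ and $p$. This completes the proof of Theorem 1. ∎

## 7. Separation for all time

The second part of the separation theorem of He and Wu [9, Theorem 2.2(2)] also follows.

**Corollary 4.** *In the setting of Theorem 1, suppose that $\gamma=0$, $S\in L^1(0,\infty;L^1)$ and $\sup_{t\ge0}\int_t^{t+1}\|S\|^2<\infty$. Then $\sup_{t\ge0}\|\varphi(t)\|_\infty<1$.*

*Proof.* By Theorem 1, the solution exists on $[0,\infty)$. Its regularity justifies the computations (7)–(10) with the projections omitted. The constants in those four formulas do not depend on $T$.

Since $\bar\sigma'=\bar S$, the means of $\sigma$ and $N$ are bounded. Hence $\|\sigma\|+\|N\|_{H^1}\le C(1+\mathcal D^{1/2})$. Insert $w=\mu+\chi N+\chi^2\varphi$ in (8) and absorb the resulting term $C\|\nabla\varphi\|$. This gives $\|\nabla\varphi\|^2+\|w\|_{H^1}\le C(1+\mathcal D^{1/2})$. Therefore

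$$E+\|v\|_{H^1}^2+\|\mu\|_{H^1}^2+\|\sigma\|_{H^1}^2\le C(1+\mathcal D).\tag{17}$$

By (9), the right-hand side of (10) is at most $\frac12\mathcal D+C(1+\|S\|^2)$. Together with (17), this gives, for some $c>0$,

$$E'+cE+\tfrac14\mathcal D\le C(1+\|S\|^2).$$

Thus $E$ is bounded, and $\int_n^{n+1}\mathcal D\,dt\le C$ for all integers $n\ge0$.

Choose $t_n\in[n,n+1]$ with $\mathcal D(t_n)\le C$. By (17), Theorem 1 applies on $[t_n,t_n+2]$ with a bound $M$ independent of $n$. It therefore gives a separation constant independent of $n$. These intervals, together with $[0,1]$, cover $[0,\infty)$. ∎
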